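\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The quasi-stationary distributions of subcritical branching Brownian motion with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dyadic branching Brownian motion with drift $-\rho<-\sqrt2$ and absorption at the origin. We find all of its quasi-stationary distributions and the exact domain of attraction of each one. They are built from a family of Yaglom limits indexed by a speed in $[0,\rho-\sqrt2]$. The usual Yaglom limit is the only one with the largest rate, while those with any smaller rate form an infinite-dimensional simplex. The proof rests on an asymptotic formula for the survival probability that holds for all starting points. We also locate the position from which the process survives until a time $t\geq(\rho-\sqrt2)^{-2}$, with an error that stays bounded as $\rho\downarrow\sqrt2$. This answers a question of Berestycki, Liu, Mallein and Schweinsberg.
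\end{abstract}

{\small MSC: Primary 60J80; secondary 60J65; 60J50; 35K57}

\section{Introduction}

Branching Brownian motion (BBM) with absorption is the particle system on $(0,\infty)$ in which each particle diffuses with drift $-\rho$, splits in two at rate $1$, and is removed when it hits the origin. By a theorem of Kesten \cite{Kes}, extinction is certain precisely when $\rho\geq\sqrt2$. This paper is about the subcritical case $\rho>\sqrt2$, and we put
\[
\eps=\rho^2/2-1,\qquad v=\rho-\sqrt2 .
\]
The positions of the particles at time $t$ form a point measure $X_t$. Until the extinction time $\zeta$, it lies in the space $\PP$ of nonzero finite point measures on $(0,\infty)$, which carries the weak topology. We write $P^x$ for the law of the process started from one particle at $x$, and $P^\mu$ for its law when $X_0$ has distribution $\mu$. Let $u(t,x)=P^x(\zeta>t)$.

The study of this process conditioned on survival began with Harris and Harris \cite{HH}, following work of Chauvin and Rouault \cite{CR} without absorption. They showed that for fixed $x$,
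\begin{equation}\label{HH}
u(t,x)\sim \frac{K_\eps}{\sqrt{2\pi t^3}}\,xe^{\rho x-\eps t},\qquad E^x\big[X_t(0,\infty)\,\big|\,\zeta>t\big]\to\frac{2}{\rho^2K_\eps}.
\end{equation}
Liu \cite{Liu} proved that the logarithm of this limiting mean is of order $\eps^{-1/2}$ as $\eps\to0$, and conjectured that the logarithm of the typical population is of order $\eps^{-1/3}$. Berestycki, Liu, Mallein and Schweinsberg \cite{BLMS1} proved the conjecture. They also showed that, from any fixed configuration, the conditional law of $X_t$ converges to one and the same law, the Yaglom limit. For critical drift, see Maillard and Schweinsberg \cite{MS}.

These results leave open which limits can arise from a random initial configuration, and which initial laws lead to which limit. A probability measure $\nu$ on $\PP$ is a \emph{quasi-stationary distribution} (QSD) with rate $\lambda>0$ if $P^\nu(X_t\in\cdot\,,\,\zeta>t)=e^{-\lambda t}\nu$ for all $t\geq0$. We say that $\mu$ is \emph{attracted} to $\nu$ if $P^\mu(X_t\in\cdot\mid\zeta>t)$ converges weakly to $\nu$. It is shown in \cite{BLMS1} that the Yaglom limit is a QSD with rate $\eps$ and that larger rates are impossible. We determine all QSDs and all domains of attraction.

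The first step is to let the starting point depend on $t$. Define $I=[0,v]$ and
\[
\theta(a)=\eps-\frac{a^2}{2},\qquad \kappa_t=\frac{3}{2\sqrt2}\log t,\qquad L_t=vt+\kappa_t,\qquad q_t(x)=\frac{x(L_t-x)}{t^{5/2}}\,e^{\rho x-\eps t-x^2/2t}.
\]
On $I$ the function $\theta$ decreases from $\eps$ to $\theta(v)=\sqrt2\,v>0$. Let $Z>0$ be the limit of the derivative martingale of standard BBM \cite{LS}, and let $\Omega(z)=1-E[e^{-zZ}]$. Then $\ell\mapsto\Omega(e^{-\sqrt2\ell})$ is the critical travelling wave, and $\Omega(e^{-\sqrt2\ell})\sim\ell e^{-\sqrt2\ell}$ as $\ell\to\infty$.

\begin{Theo}\label{T1}
There are a continuous function $K:I\to(0,\infty)$ and a weakly continuous family $(D_a)_{a\in I}$, where $D_a$ is a QSD with rate $\theta(a)$, such that the following holds along any sequence $(t,x)$ with $t\to\infty$ and $x>0$.
\begin{enumerate}
\item[(i)] If $L_t-x\to\infty$ and $x/t\to a$, then $u(t,x)\sim K(a)q_t(x)$ and $P^x(X_t\in\cdot\mid\zeta>t)\Rightarrow D_a$.
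\item[(ii)] If $x-L_t\to y\in(-\infty,\infty]$, then $u(t,x)\to\Omega\big(vK(v)e^{\sqrt2y}\big)$.
\end{enumerate}
\end{Theo}

Every sequence has a subsequence of type (i) or (ii). For fixed $x$ we recover the first formula in (\ref{HH}), with $K_\eps=\sqrt{2\pi}\,vK(0)$, and $D_0$ is the Yaglom limit of \cite{BLMS1}.

Let $\cM$ be the space of finite measures on $I$, and write $|m|$ for the mass of $m\in\cM$. For $s\in\R$ put $S_sm(da)=e^{-\theta(a)s}m(da)$. Take a Poisson process on $\PP$ with intensity $\int D_a\,m(da)$ and add up its atoms. Let $\Pi_m$ be the law of the sum, restricted to $\PP$; its mass is $1-e^{-|m|}$. For $\lambda>0$, let $\Sigma_\lambda$ be the set of probability measures $\sigma$ on $I$ such that
\[
\int_I\frac{\sigma(da)}{(\theta(a)-\lambda)_+}<\infty ,
\]
with the convention $1/0=\infty$. For $\sigma\in\Sigma_\lambda$ define
\[
\nu_{\lambda,\sigma}=\frac1{J_\lambda(\sigma)}\int_\R e^{\lambda s}\,\Pi_{S_s\sigma}\,ds,\qquad J_\lambda(\sigma)=\int_\R e^{\lambda s}\big(1-e^{-|S_s\sigma|}\big)ds .
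\]
Our main result is the following classification.

\begin{Theo}\label{T2}
A probability measure $\nu$ on $\PP$ is a QSD with rate $\lambda$ if and only if
\begin{equation}\label{rep}
\nu=c\,D_{a}+\int_{\Sigma_\lambda}\nu_{\lambda,\sigma}\,\Gamma(d\sigma)
\end{equation}
for some $c\geq0$ and some measure $\Gamma$ on $\Sigma_\lambda$ with $c+|\Gamma|=1$. Here $a\in I$ solves $\theta(a)=\lambda$, and $c=0$ if there is no solution. The pair $(c,\Gamma)$ is unique. In particular, $D_0$ is the only QSD with rate $\eps$, and for each $\lambda\in(0,\eps)$ the QSDs with rate $\lambda$ form an infinite-dimensional simplex.
\end{Theo}

To describe the domains of attraction, we attach to an initial configuration $X_0=\sum_i\delta_{x_i}$ and a time $t>1$ the random element of $\cM$ given by
\begin{equation}\label{Mt}
M_t=\sum_{i:\,x_i\leq vt}K(x_i/t)\,q_t(x_i)\,\delta_{x_i/t}+vK(v)\sum_{i:\,x_i>vt}Z_i\,e^{\sqrt2(x_i-L_t)}\,\delta_v ,
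\end{equation}
where the $Z_i$ are independent copies of $Z$, independent of $X_0$. Let $\cG$ be the set of continuous functions $g:I\to(0,\infty)$. For $\nu$ as in (\ref{rep}) and $g\in\cG$, put
\[
\Psi_\nu(g)=c\,g(a)+\int_{\Sigma_\lambda}\frac{\Gamma(d\sigma)}{J_\lambda(\sigma)}\int_\R e^{\lambda s}\big(1-e^{-\langle S_s\sigma,g\rangle}\big)ds .
\]

\begin{Theo}\label{T3}
Let $\mu$ and $\nu$ be any probability measures on $\PP$, and let $X_0$ have law $\mu$. Then $P^\mu(\zeta>t)\sim E[1-e^{-|M_t|}]$. Moreover, $\mu$ is attracted to $\nu$ if and only if $\nu$ is a QSD and
\begin{equation}\label{crit}
\lim_{t\to\infty}\frac{E[1-e^{-\langle M_t,g\rangle}]}{E[1-e^{-|M_t|}]}=\Psi_\nu(g)\qquad\text{for all }g\in\cG .
\end{equation}
\end{Theo}

\begin{Cor}\label{C4}
(a) A law $\mu$ is attracted to $D_0$ if and only if $P^\mu(\zeta>t+1\mid\zeta>t)\to e^{-\eps}$.

(b) Let $\mu$ be the law of a single particle at a random position $Y$, and let $G(x)=P(Y>x)$. If $-x^{-1}\log G(x)\to\beta\in(\sqrt2,\infty]$, then $\mu$ is attracted to $D_{(\rho-\beta)_+}$. If $\beta\in(0,\sqrt2]$ and $G(x+h)/G(x)\to e^{-\beta h}$ for all $h$, then $\mu$ is attracted to $D_v$ when $\beta=\sqrt2$, and to $\nu_{\beta v,\delta_v}$ when $\beta<\sqrt2$.
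\end{Cor}

So far the drift has been fixed. Our last result is uniform as the process approaches criticality. In \cite{BLMS2}, Berestycki, Liu, Mallein and Schweinsberg found, up to a bounded error, the position from which a particle has a good chance to have descendants at time $t$, provided $t=O(v^{-2})$. They left the case $t\gg v^{-2}$ as an open problem; there their lower and upper bounds are $vt+\kappa_t$ and $vt+O(t^{1/3})$. We settle this case. Put
\[
A_v=\frac{\pi^2}{2^{7/4}\sqrt v}+\frac{9}{4\sqrt2}\log v,
\]
and let $u(t,x)=0$ for $x\leq0$.

\begin{Theo}\label{T5}
There is $v_0>0$ with the following property. For every $\delta>0$ there is a constant $C$ such that for all $v\in(0,v_0]$ and all $t\geq v^{-2}$,
\[
u(t,A_v+L_t-C)<\delta\qquad\text{and}\qquad u(t,A_v+L_t+C)>1-\delta .
\]
\end{Theo}

Classifications like Theorem \ref{T2} are known for Galton--Watson processes \cite{SVJ,Mai}, for continuous-state branching processes \cite{Lam}, and for superprocesses whose mean semigroup has a uniform Perron--Frobenius behavior \cite{LRSS}; for domains of attraction see \cite{RVJ}. In those models, every QSD is obtained by compounding a single Yaglom limit. The same compounding appears here when $\sigma=\delta_a$: the law $\nu_{\lambda,\delta_a}$ is that of a sum of $N$ independent samples from $D_a$, where $E[z^N]=1-(1-z)^{\lambda/\theta(a)}$. A general $\sigma$ mixes several speeds and has no counterpart in those models. For one Brownian particle with drift, the QSDs have densities proportional to $e^{-\rho z}\sinh(az)/a$ with $0\leq a<\rho$ \cite{MSM}, and their domains of attraction were studied in \cite{MPSM,BL}. A first moment calculation would therefore suggest that all $a$ with $\theta(a)>0$, that is, all $a<\sqrt{2\eps}$, occur for BBM. In fact the range stops at $v<\sqrt{2\eps}$.

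We derive Theorems \ref{T2} and \ref{T3} from a description of all the ways in which the process can come in from time $-\infty$. An \emph{entrance law} is a family $(\eta_s)_{s\in\R}$ of finite measures on $\PP$ such that $P^{\eta_s}(X_t\in\cdot\,,\,\zeta>t)=\eta_{s+t}$ for all $s\in\R$ and $t\geq0$. A \emph{L\'evy pair} $(\gamma,\Lambda)$ consists of a measure $\gamma\in\cM$ and a measure $\Lambda$ on $\cM\setminus\{0\}$ with $\int\min(1,|m|)\Lambda(dm)<\infty$.

\begin{Prop}\label{P6}
The formula
\begin{equation}\label{entr}
\eta_s=\int_I e^{-\theta(a)s}D_a\,\gamma(da)+\int\Pi_{S_sm}\,\Lambda(dm)
\end{equation}
defines a bijection from L\'evy pairs to entrance laws.
\end{Prop}

Several ideas in the proofs come from earlier work. For $a<v$, Theorem \ref{T1} is proved by following a backward Bessel path, as in \cite{HH,BLMS1}. For $a=v$ we reduce the problem to Bramson's estimates on the whole line \cite{Bra}. Passing from a uniform ratio limit to a Poisson representation is the method of Liggett \cite{Lig}. Chen, Garban and Shekhar \cite{CGS} classified the infinite fixed points of BBM without absorption, and they point out that Liggett's method meets an obstacle for branching systems: the available test functions are not known to separate measures. We get around this by recovering the L\'evy pair from the distant past (Lemma \ref{Lrec}). Measures on a set of speeds also index the entire solutions of the Fisher--KPP equation constructed by Hamel and Nadirashvili \cite{HN}.

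Section 2 collects facts about generating functionals and the Fisher--KPP equation. Theorem \ref{T1} is proved in Section 3, the classification and the domains of attraction in Section 4, and Theorem \ref{T5} in Section 5. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is bounded above and below by positive constants. The constants $c$ and $C$ may change from line to line, and they may depend on $\rho$ except in Section 5. Table \ref{table} lists the notation introduced below.

\begin{table}[ht]
\centering
\begin{tabular}{c|p{11.5cm}}
\toprule
$H_f$ & the functional $\sum_i\delta_{x_i}\mapsto1-\prod_i(1-f(x_i))$.\\
$U_t$, $\bar U_t$ & the nonlinear semigroups with and without absorption.\\
$\cF$ & continuous $f:(0,\infty)\to[0,1]$ with $\liminf_{x\to\infty}f(x)>0$.\\
$\varphi_a(z)$ & $e^{-\rho z}\sinh(az)/a$, equal to $ze^{-\rho z}$ when $a=0$.\\
$\Phi_f(a)$ & the integral $D_a(H_f)$.\\
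$\omega_t^g$ & the function for which $E[1-e^{-\langle M_t,g\rangle}]=\mu(H_{\omega^g_t})$.\\
\bottomrule
\end{tabular}
\caption{\textit{Notation used in the proofs}}\label{table}
\end{table}

\section{Preliminary results}

For a Borel function $f:\R\to[0,1]$, let $H_f(\sum_i\delta_{x_i})=1-\prod_i(1-f(x_i))$ and $U_tf(x)=E^x[H_f(X_t)]$. Define $\bar U_t$ in the same way for the process without absorption. Functions on $(0,\infty)$ are extended by zero. Then $u(t,\cdot)=U_t1$ and $U_tf\leq\bar U_tf$. By the branching property, $U$ and $\bar U$ are semigroups and $E^\mu[H_f(X_t)]=\mu(H_{U_tf})$. For $t>0$, both $U_tf$ and $\bar U_tf$ solve
\begin{equation}\label{KPP}
\partial_tw=\tfrac12\partial_x^2w-\rho\,\partial_xw+w-w^2,
\end{equation}
the first on $(0,\infty)$ with zero boundary value and the second on $\R$. The function $u(t,x)$ increases in $x$ and decreases in $t$. Bounding a probability by an expected number of particles gives
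\begin{equation}\label{first}
u(t,x)\leq\bar U_t1_{(0,\infty)}(x)\leq e^{\sqrt2(x-vt)}\ \text{ for all }x,\qquad u(t,x)\leq e^{\rho x-\eps t-x^2/2t}\ \text{ for }x\leq\rho t .
\end{equation}
We will use the identities
\begin{equation}\label{id}
\rho x-\eps t-\frac{x^2}{2t}=\sqrt2(x-vt)-\frac{(x-vt)^2}{2t},\qquad q_t(x)=\frac xt\,\ell\,e^{-\sqrt2\ell-(x-vt)^2/2t},\quad\ell=L_t-x.
\end{equation}
Since $\Omega$ is concave and increasing, $\Omega(z)\leq\Omega(cz)\leq c\,\Omega(z)$ for $c\geq1$.

\begin{Lemma}\label{Lconc}
(a) Suppose that $f,f_1,f_2$ take values in $[0,1]$ and $f\leq c_1f_1+c_2f_2$ with $c_1,c_2\geq1$. Then $H_f\leq c_1H_{f_1}+c_2H_{f_2}$. The same inequality therefore holds for $U_t$ and $\bar U_t$.

(b) Let $w_1,w_2$ be $[0,1]$-valued solutions of (\ref{KPP}), continuous up to the boundary, in a region $\{t\geq r,\ x\geq x_0+bt\}$. If $0<c\leq1$ and $cw_1\leq w_2$ on the boundary, then $cw_1\leq w_2$ in the whole region.
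\end{Lemma}
\begin{proof}
The number $H_f$ is the probability that some atom is marked, when an atom at $x$ is marked independently with probability $f(x)$. Hence $H_f$ is increasing and subadditive in $f$. The map $c\mapsto H_{cf}$ is concave on $[0,1]$, because a product of nonnegative nonincreasing affine functions is convex. Thus $H_f\leq cH_{f/c}$ for $c\geq1$, and (a) follows. For (b), $cw_1$ is a subsolution of (\ref{KPP}), so the comparison principle for bounded solutions applies.
\end{proof}

Let $\cF$ be as in Table \ref{table}. This class is preserved by $U_t$. For $f\in\cF$, the functional $H_f$ is continuous on $\PP$. The integrals of these functionals determine a finite measure on $\PP$, since they determine its mass and its Laplace functional. For $k\geq3$, fix $f_k\in\cF$ with $f_k\geq1/k$ everywhere, $f_k=1/k$ on $[2/k,k-1]$, and $f_k=1$ outside $[1/k,k]$. By dominated convergence, $\nu(H_{f_k})\to0$ for every finite measure $\nu$ on $\PP$.

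\begin{Lemma}\label{Ltight}
Let $\nu_n$ be probability measures on $\PP$. Suppose that $\nu_n(H_f)\to\Phi(f)$ for all $f\in\cF$, and that $\Phi(f_k)\to0$. Then $\nu_n$ converges weakly to a probability measure $\nu$ with $\nu(H_f)=\Phi(f)$ for all $f\in\cF$.
\end{Lemma}
\begin{proof}
The configurations with at most $k$ atoms, all in $[1/k,k]$, form a compact set. Outside this set $H_{f_k}\geq1/2$. So the sequence is tight, and its limit points are identified by $\Phi$.
\end{proof}

We now recall two results of Bramson \cite[Theorem A and Proposition 8.3]{Bra}, in the form given in Section 3.1 of the arXiv version of \cite{ABK}. They apply because $y\mapsto\bar U_tf(\rho t-y)$ solves the standard Fisher--KPP equation. Let $f:\R\to[0,1]$ be piecewise continuous, with $f=0$ on $(-\infty,0]$ and $\liminf_{x\to\infty}f(x)>0$. First, there is $\bar C(f)\in(0,\infty)$ such that
\begin{equation}\label{B1}
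\bar U_tf(L_t-\ell)\to\Omega\big(\bar C(f)e^{-\sqrt2\ell}\big)\qquad\text{uniformly in }\ell\in\R .
\end{equation}
Second, there are numbers $k_r\downarrow1$ such that for all large $r$, all $t\geq8r$ and all $\ell\geq8r$, the value $\bar U_tf(L_t-\ell)$ is within a factor $k_r$ of
\begin{equation}\label{B2}
\frac{e^{-\sqrt2\xi}}{\sqrt{2\pi(t-r)}}\int_0^\infty\bar U_rf(vr-y)\,e^{\sqrt2y}\,e^{-(y-\xi)^2/2(t-r)}\big(1-e^{-2y\ell/(t-r)}\big)dy,\qquad\xi=\ell-\kappa_t .
\end{equation}
The next lemma is a known consequence; for step initial data see also \cite{Cha}.

\begin{Lemma}\label{LBra}
For such $f$, if $t\to\infty$ and $(L_t-x)_+=o(t)$, then
\[
\bar U_tf(x)\sim\Omega\big(\bar C(f)e^{\sqrt2(x-L_t)}\big)\,e^{-(vt-x)_+^2/2t}.
\]
For some $t_0$, the ratio of the two sides is bounded above and below, uniformly over $t\geq t_0$ and $x\geq L_t-t$.
\end{Lemma}
\begin{proof}
Let $\ell=L_t-x$. If $\ell$ is bounded above, both claims follow from (\ref{B1}). Fix a large $r$ and write (\ref{B2}) as $B\,\ell e^{-\sqrt2\ell-\xi^2/2t}$. The function $\bar U_rf(vr-y)$ is positive and has Gaussian decay in $y$. Hence $B\asymp1$ for large $t$ and $8r\leq\ell\leq t$, which gives the second claim. If also $\ell=o(t)$, dominated convergence gives
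\[
B\to B_r=\sqrt{2/\pi}\int_0^\infty\bar U_rf(vr-y)\,ye^{\sqrt2y}dy .
\]
Taking $\ell$ fixed, comparing with (\ref{B1}) and then letting $\ell\to\infty$, we see that $B_r$ is within a factor $k_r$ of $\bar C(f)$. Letting $r\to\infty$ gives the first claim.
\end{proof}

\section{Survival from an arbitrary starting point}

\subsection{Proof outline}

Theorem \ref{T1} will follow from an asymptotic formula for $U_tf$.

\begin{Prop}\label{Pf}
For each $f\in\cF$ there is a continuous function $K_f:I\to(0,\infty)$ such that $U_tf(x)\sim K_f(a)q_t(x)$ in case (i) of Theorem \ref{T1}, and $U_tf(x)\to\Omega(vK_f(v)e^{\sqrt2y})$ in case (ii).
\end{Prop}

Speeds below $v$ can be treated directly. Under $P_{a,z}$, let $R$ be Brownian motion with drift $a$, started from $z$ and conditioned to stay positive. For $a=0$ this is the Bessel-3 process.

\begin{Lemma}\label{Lslow}
Let $f\in\cF$ and $a\in[0,v)$. If $t\to\infty$ and $x/t\to a$, then
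\[
U_tf(x)\sim C_f(a)\sqrt{\frac2\pi}\,\frac{x}{t^{3/2}}\,e^{\rho x-\eps t-x^2/2t},\quad\text{where}\quad
C_f(a)=\int_0^\infty f(z)\varphi_a(z)\,E_{a,z}\Big[e^{-\int_0^\infty U_sf(R_s)ds}\Big]dz .
\]
Moreover $0<C_f(a)<\infty$.
\end{Lemma}

At speed $v$ this argument breaks down, because the backward path stays close to the front. However, Lemma \ref{Lslow} gives enough information on the line $x=vt/2$ to show that, to the right of this line, the absorbing barrier matters only during a bounded time.

\begin{Lemma}\label{Lwall}
Let $f\in\cF$ and $\delta\in(0,1)$. For all sufficiently large $r$,
\[
(1-\delta)\,\bar U_{t-r}U_rf(x)\leq U_tf(x)\leq\bar U_{t-r}U_rf(x)\qquad\text{for all }t\geq r,\ x\geq vt/2 .
\]
\end{Lemma}

The last lemma provides tightness at speed $v$, and it is used again in Section 4. Let $h_\ell(x)=\min(1,e^{\sqrt2(x-\ell)})$ for $x>0$.

\begin{Lemma}\label{Ltail}
For all large $\ell$, we have $K_{h_\ell}(v)\leq C\ell^3e^{-\sqrt2\ell}$.
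\end{Lemma}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Proposition \ref{Pf}]
For $a<v$, set $K_f(a)=\sqrt{2/\pi}\,C_f(a)/(v-a)$. The claim for these speeds is then Lemma \ref{Lslow}.

Now let $(L_t-x)_+=o(t)$, and put $c_r=e^{\sqrt2vr}\bar C(U_rf)$. Since $L_t-L_{t-r}\to vr$, Lemma \ref{LBra} gives
\begin{equation}\label{cr}
\bar U_{t-r}U_rf(x)\sim\Omega\big(c_re^{\sqrt2(x-L_t)}\big)e^{-(vt-x)_+^2/2t}.
\end{equation}
At $x=vt$ this is asymptotic to $c_r\kappa_tt^{-3/2}$. The left side of (\ref{cr}) is nonincreasing in $r$, so $c_r$ is nonincreasing. By Lemma \ref{Lwall}, $c_{r'}\geq(1-\delta)c_r$ for all $r'\geq r$ once $r$ is large. Thus $c_r$ has a positive limit, which we call $vK_f(v)$. Using Lemma \ref{Lwall} again and letting $r\to\infty$, we obtain
\[
U_tf(x)\sim\Omega\big(vK_f(v)e^{\sqrt2(x-L_t)}\big)e^{-(vt-x)_+^2/2t}.
\]
This proves case (ii). By (\ref{id}) and the behavior of $\Omega$ at $0$, it also proves case (i) with $a=v$.

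For continuity, let $a_n\to a$. Choose $t_n\geq n$ and $x_n$ with $L_{t_n}-x_n\geq n$ and $|x_n/t_n-a_n|\leq1/n$, such that $U_{t_n}f(x_n)/q_{t_n}(x_n)$ is within $1/n$ of $K_f(a_n)$. These ratios converge to $K_f(a)$, and therefore so does $K_f(a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $K=K_1$ and $\Phi_f=K_f/K\in\cG$. The statements about $u$ are the case $f=1$ of Proposition \ref{Pf}. In case (i),
\[
E^x[H_f(X_t)\mid\zeta>t]=U_tf(x)/u(t,x)\to\Phi_f(a).
\]
In that case we also have $q_{t+s}(x)\sim e^{-\theta(a)s}q_t(x)$ for fixed $s$. Since $U_{t+s}f=U_tU_sf$, it follows that
\begin{equation}\label{eig}
\Phi_{U_sf}(a)=e^{-\theta(a)s}\Phi_f(a),\qquad s\geq0 .
\end{equation}
The formula for $C_f(a)$ shows that
\begin{equation}\label{lin}
\Phi_f(a)\leq\frac1{C_1(a)}\int_0^\infty f\varphi_a\,dz,\qquad a<v.
\end{equation}
By (\ref{lin}) and Lemma \ref{Ltail}, $\Phi_{h_\ell}(a)\to0$ as $\ell\to\infty$ for every $a\in I$.

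We have $f_k(y)\leq1/k+1_{(0,2/k)}(y)+e^{\sqrt2(y-k+1)}$. The first moment bound then gives $U_1f_k(x)\leq Ck^{-1}e^{\sqrt2x}$ for $x>0$. So $U_1f_k\leq h_{\ell_k}$ with $\ell_k\to\infty$, and (\ref{eig}) yields $\Phi_{f_k}(a)\to0$. By Lemma \ref{Ltight}, the conditional laws converge to a probability measure $D_a$ with $D_a(H_f)=\Phi_f(a)$. Equation (\ref{eig}) says that $D_a$ is a QSD with rate $\theta(a)$. Continuity in $a$ follows from Lemma \ref{Ltight} and the continuity of $\Phi_f$.
\end{proof}

\subsection{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{Lslow}]
Let $p_t(z,x)=\sqrt{2/(\pi t)}\,e^{-(x^2+z^2)/2t}\sinh(xz/t)$ be the transition density of Brownian motion killed at $0$. Let $R^{z,t,x}$ be a Bessel-3 bridge from $z$ to $x$ of length $t$. We regard (\ref{KPP}) as a linear equation with potential $1-U_tf$. The Feynman--Kac formula, Girsanov's theorem and time reversal give
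\begin{align*}
U_tf(x)&=e^{\rho x-\eps t}\int_0^\infty f(z)e^{-\rho z}p_t(z,x)\,E\Big[e^{-\int_0^tU_sf(R^{z,t,x}_s)ds}\Big]dz\\
&=\sqrt{\frac2\pi}\,\frac{x}{t^{3/2}}\,e^{\rho x-\eps t-x^2/2t}\int_0^\infty f(z)\,\varphi_{x/t}(z)\,e^{-z^2/2t}\,E\Big[e^{-\int_0^tU_sf(R^{z,t,x}_s)ds}\Big]dz .
\end{align*}
Fix $b\in(a,v)$. Eventually $x\leq bt$, and then $\varphi_{x/t}\leq\varphi_b$, which is integrable. It therefore suffices to show, for each $z$, that the expectation converges to the one in $C_f(a)$ and that the latter is positive.

The Bessel bridge is the norm of a three-dimensional Brownian bridge from $(z,0,0)$ to a random point on the sphere of radius $x$. Hence $R_s^{z,t,x}\leq z+bs+|\beta_s|$, where $\beta$ is a three-dimensional bridge from $0$ to $0$. Let $\alpha=\min(1,(v-b)/2)$. By (\ref{first}) and $U_sf\leq1$, we have $U_sf(y)\leq e^{\alpha(y-vs)}$. Also $E[e^{\alpha|\beta_s|}]\leq e^{\alpha^2s}E[e^{|\beta_s|^2/4s}]\leq3e^{\alpha^2s}$. Therefore
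\begin{equation}\label{pot}
E\big[U_sf(R_s^{z,t,x})\big]\leq3e^{\alpha z-\alpha^2s},\qquad0<s\leq t.
\end{equation}
On a fixed interval $[0,r]$, the density of the bridge with respect to killed Brownian motion is
\[
\frac{p_{t-r}(R_r,x)}{p_t(z,x)}\to e^{-a^2r/2}\,\frac{\sinh(aR_r)}{\sinh(az)},
\]
where the last ratio means $R_r/z$ if $a=0$. The limit is the density of $P_{a,z}$, so on $[0,r]$ the laws converge in total variation. In particular (\ref{pot}) also holds under $P_{a,z}$. By (\ref{pot}), the integral over $s>r$ is uniformly small in $L^1$ when $r$ is large. This gives the convergence. It also shows that $\int_0^\infty U_sf(R_s)ds<\infty$ almost surely, which gives positivity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lwall}]
The upper bound follows from $U\leq\bar U$. Let $b=v/2$ and $\bar w(t,x)=\bar U_{t-r}U_rf(x)$. This is the expectation of $H_f$ for the process in which absorption acts only during $[t-r,t]$. So $\bar w(t,x)-U_tf(x)$ is at most the expected number of particles, in the process without absorption, that are positive at time $t$ and whose ancestor hit $0$ before time $t-r$. After time reversal, this expectation equals
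\[
e^{\rho x-\eps t}\int_0^\infty e^{-\rho z}\,\frac{e^{-(x-z)^2/2t}}{\sqrt{2\pi t}}\,P\big(B^{z,t,x}_s\leq0\text{ for some }s\in[r,t]\big)dz ,
\]
where $B^{z,t,x}$ is a Brownian bridge from $z$ to $x$ of length $t$.

Take $x=bt$. We may assume that $B_s^{z,t,x}\geq bs+W_s-sW_t/t$ for a standard Brownian motion $W$. The probability is then at most $\delta_r=P(\sup_{s\geq r}|W_s|/s\geq b/2)$, and $\delta_r\to0$. Since $e^{-(x-z)^2/2t}\leq e^{-x^2/2t+bz}$, Lemma \ref{Lslow} shows that for large $r$ and all $t\geq r$,
\[
\bar w(t,x)-U_tf(x)\leq C\delta_r\,t^{-1/2}e^{\rho x-\eps t-x^2/2t}\leq\delta\,U_tf(x),\qquad x=bt.
\]
Thus $(1-\delta)\bar w\leq U_tf$ on the line $x=bt$. The same inequality is trivial at $t=r$. Lemma \ref{Lconc}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ltail}]
Let $s=\ell^2$ and $k=\ell-L_s$. For $x>0$ we have $L_s-(x-k)=\ell-x\leq\sqrt s$. Lemma \ref{LBra} therefore gives $h_\ell(x)\leq C\,\bar U_s1_{(0,\infty)}(x-k)$, with $C\geq1$ independent of $\ell$. By Lemma \ref{Lconc}(a),
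\[
U_th_\ell(vt)\leq C\,\bar U_{t+s}1_{(0,\infty)}(vt-k).
\]
Divide by $\kappa_tt^{-3/2}$ and let $t\to\infty$. By Proposition \ref{Pf} and Lemma \ref{LBra}, we get $vK_{h_\ell}(v)\leq Ce^{-\sqrt2(vs+k)}=Cs^{3/2}e^{-\sqrt2\ell}$.
\end{proof}

\section{Classification and domains of attraction}

\subsection{Proof outline}

For $g\in\cG$ and $t>1$, define
\[
\omega_t^g(x)=\begin{cases}1-\exp\big(-g(x/t)K(x/t)q_t(x)\big),&0<x\leq vt,\\[2pt]
\Omega\big(g(v)\,vK(v)e^{\sqrt2(x-L_t)}\big),&x>vt .\end{cases}
\]
If $X_0$ has law $\mu$, then (\ref{Mt}) gives $E[1-e^{-\langle M_t,g\rangle}]=\mu(H_{\omega^g_t})$. By concavity, for $g,g'\in\cG$,
\begin{equation}\label{ratio}
\omega_t^g(x)\leq\max\Big(1,\frac{g(a)}{g'(a)}\Big)\,\omega_t^{g'}(x),\qquad a=\min(x/t,v).
\end{equation}
The first lemma is a Yaglom theorem that is uniform over all initial configurations. We write $e^{-\theta s}$ for the function $a\mapsto e^{-\theta(a)s}$.

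\begin{Lemma}\label{Lunif}
Let $f\in\cF$, $s\in\R$ and $g=e^{-\theta s}\Phi_f$. As $t\to\infty$, we have $U_{t+s}f(x)\sim\omega_t^g(x)$ uniformly in $x>0$. Consequently $E^\mu[H_f(X_{t+s})]\sim\mu(H_{\omega_t^g})$ uniformly over all nonzero finite measures $\mu$ on $\PP$.
\end{Lemma}

For a L\'evy pair and a bounded function $g\geq0$ on $I$, let
\[
\Psi_{\gamma,\Lambda}(g)=\langle\gamma,g\rangle+\int\big(1-e^{-\langle m,g\rangle}\big)\Lambda(dm).
\]
The second lemma produces L\'evy pairs by compactness.

\begin{Lemma}\label{Lcomp}
Let $\mu_n$ be nonzero finite measures on $\PP$, and let $t_n\to\infty$. There are $b\geq0$ and a L\'evy pair $(\gamma,\Lambda)$ such that, along a subsequence,
\[
\mu_n(H_{\omega^g_{t_n}})\big/\mu_n(H_{\omega^1_{t_n}})\to b+\Psi_{\gamma,\Lambda}(g)\qquad\text{for all }g\in\cG .
\]
\end{Lemma}

These two lemmas give the existence of representations. For uniqueness, the functions $\Phi_f$ are not enough, and we need to reach every $g\in\cG$. The third lemma does this. It expresses the fact that, under the entrance law $(e^{-\theta(a)s}D_a)_{s\in\R}$, the particles at time $-t$ that have descendants at time $0$ lie near $at$.

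\begin{Lemma}\label{Lrec}
For $g\in\cG$, let $g_t(a)=e^{\theta(a)t}D_a(H_{\omega_t^g})$. Then $g_t(a)$ is bounded uniformly in $a\in I$ and large $t$, and $g_t(a)\to g(a)$ for every $a\in I$.
\end{Lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition \ref{P6}]
For every Borel $f$ we have $\Pi_m(H_f)=1-\exp(-\int D_a(H_f)\,m(da))$. So (\ref{entr}) is equivalent to
\begin{equation}\label{entr2}
\eta_s(H_f)=\Psi_{\gamma,\Lambda}\big(e^{-\theta s}\Phi_f\big),\qquad s\in\R,\ f\in\cF .
\end{equation}
By (\ref{eig}), every L\'evy pair defines an entrance law.

Conversely, let $\eta$ be a nonzero entrance law. Then no $\eta_s$ vanishes, and we may assume that $\eta_0$ has mass one. Apply Lemma \ref{Lcomp} with $\mu_n=\eta_{-n}$ and $t_n=n$. By Lemma \ref{Lunif}, $\mu_n(H_{\omega_n^g})\to\eta_s(H_f)$ when $g=e^{-\theta s}\Phi_f$. In particular $\mu_n(H_{\omega^1_n})\to1$. Hence
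\[
\eta_s(H_f)=b+\Psi_{\gamma,\Lambda}(e^{-\theta s}\Phi_f).
\]
Since $b\leq\eta_0(H_{f_k})\to0$, we have $b=0$, and (\ref{entr2}) holds.

For uniqueness, suppose that (\ref{entr}) holds and let $g\in\cG$. By Lemma \ref{Lrec} and dominated convergence,
\[
\eta_{-t}(H_{\omega_t^g})=\Psi_{\gamma,\Lambda}(g_t)\to\Psi_{\gamma,\Lambda}(g).
\]
So $\eta$ determines $\Psi_{\gamma,\Lambda}$ on $\cG$. The map $g\mapsto\Psi_{\gamma,\Lambda}(g+1)-\Psi_{\gamma,\Lambda}(g)$ is the Laplace functional of the finite measure $|\gamma|\delta_0+(1-e^{-|m|})\Lambda(dm)$ on $\cM$. This determines $\Lambda$, and then $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A probability measure $\nu$ is a QSD with rate $\lambda$ exactly when $\eta_s=e^{-\lambda s}\nu$ is an entrance law. If an entrance law $\eta$ has the pair $(\gamma,\Lambda)$, then $(\eta_{s+r})_{s\in\R}$ has the pair $(S_r\gamma,\Lambda\circ S_r^{-1})$. By Proposition \ref{P6}, the QSDs with rate $\lambda$ are therefore in bijection with the L\'evy pairs that satisfy $\Psi_{\gamma,\Lambda}(1)=1$ and
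\begin{equation}\label{hom}
S_r\gamma=e^{-\lambda r}\gamma,\qquad\Lambda\circ S_r^{-1}=e^{-\lambda r}\Lambda\qquad\text{for all }r\in\R .
\end{equation}
The first condition says that $\gamma=c\,\delta_a$ with $\theta(a)=\lambda$, or $\gamma=0$.

Since $\theta\geq\sqrt2\,v>0$ on $I$, every $m\neq0$ can be written in exactly one way as $m=S_s\sigma$, with $s\in\R$ and $\sigma$ a probability measure. In these coordinates $S_r$ translates $s$, and $\{s\leq0\}=\{|m|\geq1\}$ has finite $\Lambda$-measure. The second condition in (\ref{hom}) thus says that $\Lambda=e^{\lambda s}ds\otimes\Gamma_0(d\sigma)$ for some finite measure $\Gamma_0$. The normalization becomes $c+\int J_\lambda\,d\Gamma_0=1$.

The part of $J_\lambda(\sigma)$ coming from $s\leq0$ lies between $(1-e^{-1})/\lambda$ and $1/\lambda$. The part coming from $s>0$ is comparable to
\[
\int_0^\infty e^{\lambda s}|S_s\sigma|\,ds=\int_I\frac{\sigma(da)}{(\theta(a)-\lambda)_+}.
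\]
So $J_\lambda(\sigma)<\infty$ exactly when $\sigma\in\Sigma_\lambda$. Setting $\Gamma=J_\lambda\Gamma_0$, we get a bijection between these L\'evy pairs and the pairs $(c,\Gamma)$ in the theorem. Under it, (\ref{entr}) at $s=0$ becomes (\ref{rep}), and $\Psi_{\gamma,\Lambda}=\Psi_\nu$. Finally, $\Sigma_\lambda$ is empty when $\lambda\geq\eps$. When $\lambda<\eps$, it contains all probability measures on a small interval $[0,a_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $p(t)=P^\mu(\zeta>t)$ and $\Psi_t(g)=\mu(H_{\omega_t^g})/\mu(H_{\omega_t^1})$, which is the ratio in (\ref{crit}). Lemma \ref{Lunif} gives $p(t)\sim\mu(H_{\omega^1_t})$, which is the first claim. It also gives
\begin{equation}\label{shift}
\Psi_t\big(e^{-\theta s}\Phi_f\big)\sim E^\mu[H_f(X_{t+s})]/p(t),\qquad s\in\R,\ f\in\cF .
\end{equation}
If $\nu$ is a QSD and (\ref{crit}) holds, then $E^\mu[H_f(X_t)\mid\zeta>t]\to\Psi_\nu(\Phi_f)=\nu(H_f)$. By Lemma \ref{Ltight}, $\mu$ is attracted to $\nu$.

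Conversely, suppose that $\mu$ is attracted to $\nu$. For $s\geq0$ and $f\in\cF$, the Markov property gives $E^\mu[H_f(X_{t+s})]/p(t)\to\nu(H_{U_sf})$. For $f=1$, this shows that $p(t+s)/p(t)\to P^\nu(\zeta>s)$. The limit is multiplicative in $s$ and lies in $(0,1)$ for $s>0$, so it equals $e^{-\lambda s}$ for some $\lambda>0$. It follows that $p(t+s)/p(t)\to e^{-\lambda s}$ for all real $s$. Hence the right side of (\ref{shift}) tends to $e^{-\lambda s}\nu(H_f)$ for all real $s$. Comparing the two limits for $s\geq0$, we see that $\nu$ is a QSD with rate $\lambda$.

Let $b+\Psi_{\gamma,\Lambda}$ be a subsequential limit of $\Psi_t$, as in Lemma \ref{Lcomp}. By (\ref{shift}),
\[
b+\Psi_{\gamma,\Lambda}(e^{-\theta s}\Phi_f)=e^{-\lambda s}\nu(H_f),\qquad s\in\R,\ f\in\cF .
\]
Letting $s\to\infty$ gives $b=0$. So $(\gamma,\Lambda)$ is the L\'evy pair of the entrance law $e^{-\lambda s}\nu$. By uniqueness, every subsequential limit equals $\Psi_\nu$, which proves (\ref{crit}).
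\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
We keep the notation of the previous proof.

(a) Necessity was shown there. If $p(t+1)/p(t)\to e^{-\eps}$, then by (\ref{shift}) every subsequential limit $\Psi=b+\Psi_{\gamma,\Lambda}$ satisfies $\Psi(e^{-\theta})=e^{-\eps}\Psi(1)$. Now $\theta(a)<\eps$ for $a>0$, and $1-e^{-cr}>c(1-e^{-r})$ for $c\in(0,1)$ and $r>0$. So equality forces $b=0$, $\Lambda=0$ and $\gamma=\delta_0$. This is (\ref{crit}) for $D_0$.

(b) In both cases $-x^{-1}\log G(x)\to\beta$. By Theorem \ref{T1}, $t^{-1}\log u(t,yt)\to j(y)$ for $y>0$, where $j(y)=\rho y-\eps-y^2/2$ on $[0,v]$ and $j(y)=0$ for $y\geq v$. The function $j(y)-\beta y$, with $\infty\cdot0=0$, has its unique maximum on $[0,\infty)$ at $a=\min(v,(\rho-\beta)_+)$. We have $p(t)\geq G(at)u(t,at)$ if $a>0$, and $p(t)\geq e^{-\eps t-o(t)}$ in all cases. The contribution of $Y\in(y_1t,y_2t]$ to $p(t)=E[u(t,Y)]$ is at most $G(y_1t)u(t,y_2t)$. Cutting $(0,\infty)$ into finitely many short intervals and one half-line, we get
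\begin{equation}\label{conc}
E\big[u(t,Y);\,|Y/t-a|>\delta\big]=o(p(t))\qquad\text{for every }\delta>0 .
\end{equation}
By (\ref{ratio}) and Lemma \ref{Lunif}, the same holds with $\omega_t^g$ in place of $u(t,\cdot)$. If $a<v$, then $\omega_t^g(x)/\omega_t^1(x)\to g(a)$ when $x/t\to a$. So $\Psi_t(g)\to g(a)$, and $\mu$ is attracted to $D_a$.

If $\beta\leq\sqrt2$, then $a=v$. Choose $h$ with $e^{\sqrt2h}=g(v)$. By Theorem \ref{T1}, $\omega_t^g(x)\sim u(t,x+h)$ when $x/t\to v$. Applying (\ref{conc}) to both $Y$ and $Y+h$, we get
\[
E[\omega_t^g(Y)]\sim E[u(t,Y+h)]=\int_0^\infty G(x-h)\,\partial_xu(t,x)\,dx\sim e^{\beta h}p(t).
\]
In the last step we used that bounded values of $x$ contribute $O(e^{-\eps t})$, while $p(t)\geq e^{-\beta vt-o(t)}$ and $\beta v<\eps$. Thus $\Psi_t(g)\to g(v)^{\beta/\sqrt2}$. This is $\Psi_\nu(g)$ for the stated limit $\nu$.
\end{proof}

\subsection{Proofs of Lemmas}

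\begin{proof}[Proof of Lemma \ref{Lunif}]
It suffices to check the equivalence along sequences of the two types in Theorem \ref{T1}. In case (i), $q_t(x)\to0$ by (\ref{id}), and $\omega_t^g(x)\sim g(a)K(a)q_t(x)$. For $x>vt$ this uses (\ref{id}), the bound $0<x-vt<\kappa_t$, and the behavior of $\Omega$ at $0$. By Proposition \ref{Pf},
\[
U_{t+s}f(x)\sim K_f(a)e^{-\theta(a)s}q_t(x)=g(a)K(a)q_t(x).
\]
In case (ii), $x-L_{t+s}\to y-vs$, so both functions tend to $\Omega(vK_f(v)e^{-\theta(v)s}e^{\sqrt2y})$. The last claim follows from Lemma \ref{Lconc}(a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcomp}]
We may assume that $\mu_n$ has mass one. Let $X_0$ have law $\mu_n$, and let $M=M_{t_n}$. Let $\chi_n$ be the law of $(|M|,M/|M|)$, weighted by $1-e^{-|M|}$ and normalized. It is a probability measure on the compact space $[0,\infty]\times\{\sigma\in\cM:|\sigma|=1\}$. The ratio in the lemma equals
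\[
\int\frac{1-e^{-r\langle\sigma,g\rangle}}{1-e^{-r}}\,\chi_n(dr,d\sigma).
\]
Since $\min g>0$, the integrand extends continuously, with value $\langle\sigma,g\rangle$ at $r=0$ and value $1$ at $r=\infty$. Let $\chi$ be a subsequential limit of $\chi_n$. Take $b=\chi(r=\infty)$ and $\gamma=\int_{\{r=0\}}\sigma\,d\chi$. Let $\Lambda$ be the image of $(1-e^{-r})^{-1}1_{\{0<r<\infty\}}\chi$ under $(r,\sigma)\mapsto r\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lrec}]
By (\ref{ratio}) and Lemma \ref{Lunif}, $\omega_t^g\leq Cu(t,\cdot)$ for large $t$. Since $D_a(H_{u(t,\cdot)})=e^{-\theta(a)t}$, Lemma \ref{Lconc}(a) gives the uniform bound.

Fix $a$, and choose $s\in\R$ with $e^{-\theta(a)s}=g(a)$. Let $\delta>0$. Choose $\alpha>0$ such that $g$ and $e^{-\theta s}$ are within a factor $1+\delta$ of each other on the $\alpha$-neighborhood of $a$ in $I$. Put
\[
\tilde u_t(x)=u(t,x)\,1_{\{|\min(x/t,v)-a|\geq\alpha\}} .
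\]
By (\ref{ratio}) and Lemma \ref{Lunif}, for large $t$,
\[
\omega_t^g\leq(1+2\delta)\,u(t+s,\cdot)+C\tilde u_t,\qquad u(t+s,\cdot)\leq(1+2\delta)\,\omega_t^g+C\tilde u_t .
\]
We also have $D_a(H_{u(t+s,\cdot)})=g(a)e^{-\theta(a)t}$. By Lemma \ref{Lconc}(a), it remains to show that
\begin{equation}\label{loc}
e^{\theta(a)t}D_a(H_{\tilde u_t})\to0 .
\end{equation}

Suppose first that $a<v$. The function $\tilde u_t$ is upper semicontinuous, so it is a decreasing limit of functions in $\cF$. Then (\ref{lin}) gives $D_a(H_{\tilde u_t})\leq C\int\tilde u_t\varphi_a\,dx$. We use $\varphi_a(x)\leq xe^{-(\rho-a)x}$, together with (\ref{first}) for $x\leq\rho t$ and $u\leq1$ for $x>\rho t$. This yields
\[
e^{\theta(a)t}\int_0^\infty\tilde u_t\varphi_a\,dx\leq\int_{x>0,\ |x-at|\geq\alpha t}x\,e^{-(x-at)^2/2t}dx+Ct\,e^{-t-(\rho-a)^2t/2}\to0 .
\]

If $a=v$, then $\tilde u_t$ is supported on $x\leq(v-\alpha)t$. By (\ref{first}) and (\ref{id}), $\tilde u_t\leq h_\ell$ with $\sqrt2\ell=\sqrt2vt+\alpha^2t/2$. Lemma \ref{Ltail} now bounds the left side of (\ref{loc}) by $Ct^3e^{-\alpha^2t/2}$.
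\end{proof}

\section{The position of the front near criticality}

\subsection{Proof of Theorem \ref{T5}}

In this section $v$ is small, and constants do not depend on $v$ or $t$. Let $T=v^{-2}$, and define
\[
w(t,\xi)=u(t,A_v+vt-\xi),\qquad F(t,\xi)=\bar U_t1_{(0,\infty)}(vt-\xi).
\]
Then $w(t,y-\kappa_t)=u(t,A_v+L_t-y)$. Both functions solve $\partial_tw=\frac12\partial_\xi^2w+\sqrt2\,\partial_\xi w+w-w^2$. The first does so to the left of the barrier $\xi=A_v+vt$, and the second on $\R$. The value $F(t,\xi)$ is the probability that the maximum of standard BBM at time $t$ exceeds $\sqrt2t+\xi$, so it does not depend on $v$. This maximum is tight around $\sqrt2t-\kappa_t$, and Lemma \ref{LBra} gives
\begin{equation}\label{Fest}
F(t,y-\kappa_t)\asymp(1+y_+)\,e^{-\sqrt2y_+}\,e^{-(y-\kappa_t)_+^2/2t},\qquad t\geq t_0,\ y\leq t .
\end{equation}

We use the following result \cite[Theorem 2]{BLMS2}. Let $\varpi=2^{-3/4}\pi$ and $\phi(y)=y-\varpi\arctan(y/\varpi)$, and put
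\[
\bar L_v(t)=v^{-1/2}\phi^{-1}(v^{3/2}t)+\frac3{2\sqrt2}\log^+(v^{3/2}t).
\]
If $t_v=O(v^{-2})$ and $\delta>0$, then there is $C$ such that $u(t_v,\bar L_v(t_v)-C)<\delta$ and $u(t_v,\bar L_v(t_v)+C)>1-\delta$ for all $v\in(0,1)$.

Since $0\leq\pi/2-\arctan(y/\varpi)\leq\varpi/y$ and $\phi^{-1}(y)\geq y$, we have $|\bar L_v(t)-A_v-L_t|\leq\varpi^2$ for $t\geq T$. Theorem \ref{T5} therefore says that the estimate of \cite{BLMS2} persists for all later times. We need that estimate only at times $T$ and $2T$, in the form
\begin{equation}\label{input}
w(T,C_0-\kappa_T)<\tfrac12,\qquad w(2T,-C_0-\kappa_{2T})>\tfrac12
\end{equation}
for some constant $C_0$.

We will show that $w$ stays comparable to $F$ after time $T$. The first lemma is a version of the sign change argument of Kolmogorov, Petrovskii and Piskunov \cite{KPP}.

\begin{Lemma}\label{Lsign}
Let $t>0$, $c\in\R$ and $\xi_0<\xi_1$. If $w(t,\xi_0)<F(t,\xi_0-c)$, then $w(t,\xi_1)\leq F(t,\xi_1-c)$.
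\end{Lemma}

It turns the two pointwise bounds (\ref{input}) into bounds on the whole profile.

\begin{Lemma}\label{Lprof}
There are constants $c_1,c_2>0$ and $\alpha\in(0,1)$ such that for all small $v$,
\begin{align}
w(t,\xi)&\leq2F(t,\xi-c_1)&&\text{for }t\geq T,\ \xi\in\R,\label{up}\\
w(T,\xi)&\geq F(T,\xi+c_2)&&\text{for }\xi\leq\tfrac34\alpha\sqrt T.\label{low}
\end{align}
\end{Lemma}

As in Lemma \ref{Lwall}, it is then enough to control $w$ on one line.

\begin{Lemma}\label{Lline}
Let $b=\alpha v/2$. There is $c\in(0,1)$ such that $w(t,bt)\geq cF(t,bt+c_2)$ for all small $v$ and all $t\geq T$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T5}]
The first inequality follows from (\ref{up}) and the tightness of the maximum.

By (\ref{low}), Lemma \ref{Lline} and Lemma \ref{Lconc}(b), we have $w(t,\xi)\geq cF(t,\xi+c_2)$ for all $t\geq T$ and $\xi\leq bt$. So there is $c_3\in(0,1)$ such that $u(t,x)\geq c_3$ for all $t\geq T$ and $x\geq A_v+L_t$. Run the process for a time $s$, killing particles at $A_v+L_t$. This gives
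\[
u(t,A_v+L_t+y)\geq u(t+s,A_v+L_t+y)\geq(U_sc_3)(y),\qquad y>0,
\]
where $c_3$ also denotes the constant function. As $y\to\infty$, the right side tends to $1-E[(1-c_3)^{N_s}]$ uniformly in $v\leq1$, where $N_s$ is the size of a Yule process at time $s$. Choosing first $s$ and then $y$ large gives the second inequality.
\end{proof}

\subsection{Proofs of Lemmas}

\begin{proof}[Proof of Lemma \ref{Lsign}]
Let $d(s,\xi)=w(s,\xi)-F(s,\xi-c)$. If $c\geq A_v$, then $d\leq0$ everywhere and there is nothing to prove. Otherwise $d\geq0$ at time $0$, and $d<0$ on the barrier at positive times.

Suppose that $d(t,\xi_0)<0<d(t,\xi_1)$. Both points then lie to the left of the barrier. Let $B$ be Brownian motion with drift $\sqrt2$ started from $\xi_i$, and stop it when $(t-r,B_r)$ reaches the barrier or time $0$. The function $d$ solves a linear equation with a bounded potential. So $d(t-r,B_r)$, multiplied by the positive Feynman--Kac weight, is a bounded martingale. It is continuous, because $B$ almost surely does not end at a discontinuity of the initial data. With positive probability it therefore keeps its strict sign up to and including the stopping time.

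We obtain a path from $(t,\xi_0)$ along which $d<0$, and it must end on the barrier at a positive time. We also obtain a path from $(t,\xi_1)$ along which $d>0$, and it must reach time $0$ without touching the barrier. Since $\xi_0<\xi_1$, the two paths meet. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lprof}]
Let $\xi_0=C_0-\kappa_T$, and choose $c_1$ such that $F(T,\xi_0-c_1)\geq1/2$ for all small $v$. By (\ref{input}) and Lemma \ref{Lsign}, $w(T,\xi)\leq F(T,\xi-c_1)$ for $\xi\geq\xi_0$. For $\xi\leq\xi_0$ we have $w(T,\xi)\leq1\leq2F(T,\xi-c_1)$. This proves (\ref{up}) at time $T$. Lemma \ref{Lconc}(a) and $U\leq\bar U$ extend it to all $t\geq T$.

Next let $\alpha\in(0,1)$, $\tau=\alpha^2T$ and $\xi_1=\sqrt\tau-\kappa_T$, and take $v$ so small that $\tau\geq t_0$. By (\ref{up}) and (\ref{Fest}), there is $C\geq1$, independent of $\alpha$, such that
\[
w(T,\xi)\leq CF(\tau,\xi+\kappa_T-\kappa_\tau)\qquad\text{for }\xi\leq\xi_1 .
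\]
Suppose that $w(T,\xi_1)<F(T,\xi_1+c')$ for some $c'$. By Lemma \ref{Lsign}, $w(T,\xi)\leq F(T,\xi+c')$ for $\xi\geq\xi_1$. Adding the two bounds and applying Lemma \ref{Lconc}(a), we get
\[
w(2T,\xi)\leq F(2T,\xi+c')+CF(T+\tau,\xi+\kappa_T-\kappa_\tau)\qquad\text{for all }\xi .
\]
Take $\xi=-C_0-\kappa_{2T}$. The left side exceeds $1/2$ by (\ref{input}). On the right side,
\[
\xi+\kappa_T-\kappa_\tau\geq-\kappa_{T+\tau}-C_0+\frac{3}{2\sqrt2}\log\frac1{2\alpha^2}.
\]
By tightness, we can fix $\alpha$ small and $c'$ large, independently of $v$, so that the right side is less than $1/2$. For these constants we must have
\[
w(T,\xi_1)\geq F(T,\xi_1+c')>F(T,\xi_1+c'+1).
\]
Lemma \ref{Lsign} then gives $w(T,\xi)\geq F(T,\xi+c'+1)$ for all $\xi\leq\xi_1$. Since $\xi_1\geq\frac34\alpha\sqrt T$ for small $v$, this proves (\ref{low}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lline}]
For $t\geq T$ we have $bt\geq\alpha\sqrt t/2$. So (\ref{Fest}) gives
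\begin{equation}\label{Fline}
F(t,bt+c_2)\leq F(t,bt)\leq Cb\,t^{-1/2}e^{-\sqrt2bt-b^2t/2}.
\end{equation}
Let $W$ be a standard Brownian motion, and let
\[
\mathcal E=\{|W_r|\leq b(t-r)/2\ \text{ for all }r\leq t-T\}.
\]
On $\mathcal E$ the path $(t-r,\,b(t-r)+W_r)$ stays to the left of the barrier. The Feynman--Kac formula and Girsanov's theorem give
\[
w(t,bt)\geq e^{-(\sqrt2b+b^2/2)(t-T)}\,E\Big[e^{(\sqrt2+b)W_{t-T}}\,w(T,bT+W_{t-T})\,e^{-\int_0^{t-T}w(t-r,\,b(t-r)+W_r)dr};\,\mathcal E\Big].
\]
By (\ref{up}) and (\ref{first}), $w(s,\xi)\leq Ce^{-\sqrt2\xi}$ for $s\geq T$. On $\mathcal E$ the integral is therefore at most $Cb^{-1}e^{-bT/\sqrt2}$, which is bounded. Also on $\mathcal E$, the point $\xi=bT+W_{t-T}$ lies in $[\frac14\alpha\sqrt T,\frac34\alpha\sqrt T]$. By (\ref{low}) and (\ref{Fest}), $w(T,\xi)\geq cb\,T^{-1/2}e^{-\sqrt2\xi}$. Finally, $bW_{t-T}\geq-b^2T/2$ on $\mathcal E$. Hence
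\begin{equation}\label{wline}
w(t,bt)\geq cb\,T^{-1/2}e^{-\sqrt2bt-b^2t/2}\,P(\mathcal E).
\end{equation}

Put $n=t/T-1$. By scaling, $P(\mathcal E)=P(|W_{n-s}|\leq\alpha(1+s)/4\text{ for all }s\leq n)$. Write $W_{n-s}=(1-s/n)W_n+\beta_s$, where $\beta$ is a bridge from $0$ to $0$ that is independent of $W_n$. Then
\[
P(\mathcal E)\geq P\big(|W_n|\leq\alpha/8\big)\,P\big(|\beta_s|\leq\alpha(1+s)/8\text{ for all }s\leq n\big).
\]
The first factor is at least $c/\sqrt{n+1}$. Brownian motion is the sum of a bridge and an independent linear term. By Anderson's inequality \cite{And}, the second factor is therefore at least $P(|W_s|\leq\alpha(1+s)/8\text{ for all }s\geq0)$, which is positive. Thus $P(\mathcal E)\geq c\sqrt{T/t}$, and the lemma follows from (\ref{Fline}) and (\ref{wline}).
\end{proof}

\end{document}
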